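\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lm}{Lemma}[section]
\newtheorem{Thm}[Lm]{Theorem}
\newtheorem{Prop}[Lm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Thickness of the Fibonacci Spectrum]{A Short Proof of the Thickness Estimates for the Weakly Coupled Fibonacci Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Damanik and Gorodetski proved that, at small coupling $V$, the thickness and the denseness of the spectrum of the Fibonacci Hamiltonian are both of order $1/V$. It follows that the dimension of the spectrum approaches one at a linear rate. We give a short proof of this theorem that uses neither hyperbolic dynamics nor distortion estimates along orbits. In coordinates in which one transfer matrix is a rotation, the Fricke--Vogt invariant determines how far the next one is from a rotation. Harnack's inequality then gives the bound on the thickness, and averaging gives the bound on the denseness. The first bound is explicit, and it shows that the spectrum of the square Fibonacci Hamiltonian is an interval for $0<V\le 1/160$.
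\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Let $V>0$, $\alpha=\frac{\sqrt5-1}{2}$, and $\omega\in\R/\Z$. The Fibonacci Hamiltonian acts in $\ell^2(\Z)$ by
$$
[H_{V,\omega}\psi](n)=\psi(n+1)+\psi(n-1)+V\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,\psi(n).
$$
Its spectrum $\Sigma_V$ does not depend on $\omega$. S\"ut\H{o} \cite{S89} proved that it is a Cantor set of zero Lebesgue measure, whereas at $V=0$ the spectrum is $[-2,2]$. Damanik and Gorodetski \cite{DG11} quantified this transition by finding the order of the thickness and of the denseness of $\Sigma_V$ as $V\to0$.

Their proof treats the trace map as a perturbation of a pseudo-Anosov map of a surface with four conic singularities. It builds on hyperbolicity \cite{Can,DG09}, and it uses a Markov partition, invariant manifolds and cone fields. Its central step is a distortion estimate, uniform in $V$, for orbits that spend an arbitrarily long time near the singularities. Mei \cite{M} extended the method to frequencies with eventually periodic continued fraction, and Damanik, Fillman, and Gorodetski \cite{DFG} adapted it to continuum operators. Luna \cite{L} avoids the singularities by discarding the orbits that approach them. Using the distortion estimate of Borissov and Monakov \cite{BM}, he shows that the dimension tends to one for all frequencies of bounded type, but his theorem gives no rate. We know of no proof of the two-sided estimate that does without the analysis near the singularities.

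The purpose of this note is to give one. We work with the transfer matrices themselves, and a single change of basis replaces the analysis of the orbits.

\subsection{Statement of the Main Results}

The first two theorems are Theorems~1.1 and~1.2 of \cite{DG11}, with explicit constants in the lower bounds.

\begin{Thm}\label{t.dim}
There is $c>0$ such that, for all sufficiently small $V>0$,
$$
1-128V\le\dim_H\Sigma_V\le\overline{\dim}_B\,\Sigma_V\le1-cV.
$$
In particular, the Hausdorff and box counting dimensions tend to $1$ as $V\to0$.
\end{Thm}

To state the result behind Theorem~\ref{t.dim}, we need some terminology from \cite[Section~4.2]{PT}. The \emph{gaps} of a Cantor set $K\subset\R$ are the bounded components of $\R\setminus K$, and a \emph{presentation} is an enumeration $\mathcal U=(U_n)_{n\ge1}$ of them. Remove $U_1,\dots,U_n$ from the convex hull of $K$. The remaining component $B$ that contains a given endpoint $e$ of $U_n$ is the \emph{bridge} at $e$, and we put $\tau(K,\mathcal U,e)=|B|/|U_n|$. The \emph{thickness} and the \emph{denseness} of $K$ are
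$$
\tau(K)=\sup_{\mathcal U}\inf_e\tau(K,\mathcal U,e),\qquad
\theta(K)=\inf_{\mathcal U}\sup_e\tau(K,\mathcal U,e).
$$

\begin{Thm}\label{t.main}
There is $c>0$ such that, for all sufficiently small $V>0$,
$$
\frac1{128V}\le\tau(\Sigma_V)\le\theta(\Sigma_V)\le\frac1{cV}.
$$
The first inequality holds for $0<V\le1/160$.
\end{Thm}

The square Fibonacci Hamiltonian $H_{V,0}\otimes \mathrm{Id}+\mathrm{Id}\otimes H_{V,0}$ has spectrum $\Sigma_V+\Sigma_V$. We obtain \cite[Theorem~1.4]{DG11} with an explicit range of couplings.

\begin{Thm}\label{t.sum}
If $0<V\le1/160$, then $\Sigma_V+\Sigma_V$ is an interval.
\end{Thm}

The numerical constants are not optimized. The paper \cite{DG11} also contains separate results on individual gaps and on quantum transport, which we do not reprove.

\subsection{Overview of the Paper}

Section~\ref{s.prelim} lists the facts about the operator that we use. All of them hold at every coupling and were known before 2000. Section~\ref{s.set} contains the proofs of Theorems~\ref{t.dim} and~\ref{t.main}, and Section~\ref{s.sum} that of Theorem~\ref{t.sum}.

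Several of our tools have a history. Conjugating an elliptic transfer matrix to a rotation is standard for periodic operators and their perturbations; see, for example, \cite{A}. Measuring a gap by the size of the Lyapunov exponent in it goes back to Marchenko and Ostrovskii \cite{MO}. Damanik and Tcheremchantsev \cite{DT} applied function theory, in the form of Koebe's theorem, to the Fibonacci trace polynomials. Lemma~\ref{l.resonance} is a classical first-order averaging argument, and a non-rigorous perturbative treatment of the gaps was given by Sire and Mosseri \cite{SM}. The point here is that the invariant supplies the same small parameter at every level of the hierarchy. The deductions of the dimension bound and of Theorem~\ref{t.sum} from the thickness follow \cite{DG11}.

\section{Preliminaries}\label{s.prelim}

\subsection{The Trace Map and Previous Results}

Write $\Sigma=\Sigma_V$. The potential at phase zero is $Vu_j$, where
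\begin{equation}\label{e.u}
u_j=\lfloor(j+1)\alpha\rfloor-\lfloor j\alpha\rfloor=\alpha+t_j-t_{j+1},\qquad t_j=\{j\alpha\}-\tfrac12 .
\end{equation}
The word $u=u_1u_2\cdots$ is fixed by the substitution $0\mapsto1$, $1\mapsto10$. Let $s_0=0$, $s_1=1$, and $s_{k+1}=s_ks_{k-1}$, and let $F_k$ be the length of $s_k$. The $(k+1)$-st power of the substitution sends $0$ to $s_{k+1}$ and $1$ to $s_{k+1}s_k$. Hence, for every $k\ge0$,
\begin{equation}\label{e.blocks}
u=(s_{k+1}s_k^{u_1})(s_{k+1}s_k^{u_2})(s_{k+1}s_k^{u_3})\cdots .
\end{equation}

For a word $w=w_1\cdots w_n$ and $z\in\C$, set
$$
M(w,z)=T(w_n,z)\cdots T(w_1,z),\qquad T(b,z)=\begin{pmatrix}z-Vb&-1\\1&0\end{pmatrix}.
$$
Let $M_k=M(s_k,z)$ and $x_k=\frac12\operatorname{Tr}M_k$, so that $x_0=z/2$ and $x_1=(z-V)/2$. From $M_{k+2}=M_kM_{k+1}$ one gets the trace recursion and its invariant \cite{KKT,S87}: for $k\ge0$,
\begin{gather}
x_{k+3}=2x_{k+2}x_{k+1}-x_k,\label{e.rec}\\
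x_k^2+x_{k+1}^2+x_{k+2}^2-2x_kx_{k+1}x_{k+2}=1+V^2/4.\label{e.inv}
\end{gather}

\begin{Thm}[S\"ut\H{o} \cite{S87,S89}]\label{t.suto}
The set $\Sigma$ is a Cantor set. If $E\in\Sigma$, then $|x_k(E)|\le1+V/2$ for all $k\ge0$. If $E\in\R\setminus\Sigma$, then $|x_k(E)|\to\infty$.
\end{Thm}

By Floquet theory \cite[Chapter~7]{T}, $x_k$ is a real polynomial of degree $F_k$, and $\{z\in\C:x_k(z)\in[-1,1]\}$ is a union of $F_k$ real intervals with disjoint interiors. These are the \emph{bands} of $x_k$, and $x_k$ maps each of them bijectively onto $[-1,1]$. In particular, all zeros of $x_k$ are real. Factoring $x_k$, we see that $\log|x_k|$ is concave on every real interval free of zeros, and that $|x_k(E+iy)|$ increases with $|y|$.

Finally, $H_{V,\omega}$ is within $V/2$ in norm of $H_{0,\omega}+V/2$. So $\Sigma$ is within Hausdorff distance $V/2$ of an interval, and no gap is longer than $V$.

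\subsection{The Lyapunov Exponent}

The limit
$$
L(z)=\lim_{n\to\infty}\frac1n\log\|M(u_1\cdots u_n,z)\|\ge0
$$
exists for every $z\in\C$, is the same for all phases, and vanishes on $\Sigma$; see \cite[Theorems~1 and~2]{DL}. By the Thouless formula \cite[Chapter~9]{CFKS}, $L(z)=\int\log|z-t|\,dN(t)$, where $dN$ is a probability measure supported on $\Sigma$. Thus $L$ is harmonic on $\C\setminus\Sigma$, and it is positive there by the minimum principle.

We will need the Bernstein--Walsh inequality
\begin{equation}\label{e.bw}
|x_k(z)|\le(1+V/2)\,e^{F_kL(z)},\qquad z\in\C\setminus\Sigma .
\end{equation}
It follows from the maximum principle. Indeed, $\log|x_k|-F_kL$ is subharmonic off $\Sigma$ and bounded near infinity. By Theorem~\ref{t.suto} and $L\ge0$, its upper limit at each point of $\Sigma$ is at most $\log(1+V/2)$.

\section{The Spectrum as a Set}\label{s.set}

We introduce the change of basis in Subsection~\ref{ss.coord}. In Subsection~\ref{ss.sep} we use it to show that gaps are far apart relative to their lengths. In Subsections~\ref{ss.res} and~\ref{ss.por} we use it to find a gap of relative size of order $V$ in every interval. Subsection~\ref{ss.proofs} collects the conclusions.

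Throughout, $0<V\le1/20$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

\subsection{Choice of Coordinates in a Band}\label{ss.coord}

\begin{Lm}\label{l.coord}
Let $E$ lie in the interior of a band of $x_k$, and write $x_k(E)=\cos a$ with $0<a<\pi$. There is a real linear identification of $\R^2$ with $\C$, depending continuously on $E$, under which
$$
M_k\zeta=e^{ia}\zeta,\qquad M_{k+1}\zeta=p\zeta+q\bar\zeta,
$$
where
\begin{equation}\label{e.pq}
p=x_{k+1}+i\,\frac{x_kx_{k+1}-x_{k+2}}{\sin a},\qquad |p|^2=1+|q|^2,\qquad |q|=\frac{V}{2\sin a}.
\end{equation}
\end{Lm}

\begin{proof}
Let $v=(1,0)^T$. Since $M_k$ has no real eigenvector, we may identify $v$ with $1$ and $(M_kv-x_kv)/\sin a$ with $i$. By the Cayley--Hamilton theorem, $M_k$ becomes multiplication by $e^{ia}$.

Every real linear map of $\C$ has the form $\zeta\mapsto p\zeta+q\bar\zeta$, with half-trace $\re p$ and determinant $|p|^2-|q|^2$. Applied to $M_{k+1}$ and to $M_{k+2}=M_kM_{k+1}$, this gives $|p|^2-|q|^2=1$, $x_{k+1}=\re p$, and $x_{k+2}=\re(e^{ia}p)$. The formula for $p$ follows. Finally, by \eqref{e.inv},
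$$
|q|^2\sin^2a=(x_{k+1}^2-1)(1-x_k^2)+(x_kx_{k+1}-x_{k+2})^2=V^2/4.\qedhere
$$
\end{proof}

\begin{Lm}\label{l.upper}
For all $E\in\R\setminus\Sigma$ and $k\ge0$,
$$
1-x_k(E)^2\le\Big(\frac{V}{2F_{k+1}L(E)}\Big)^2 .
$$
\end{Lm}

\begin{proof}
We may assume that $|x_k(E)|<1$. In the coordinates of Lemma~\ref{l.coord}, $M_k$ is an isometry and $M_{k+1}$ has norm $\sqrt{1+|q|^2}+|q|\le e^{|q|}$. So each block in \eqref{e.blocks} has a transfer matrix of norm at most $e^{|q|}$, and it has length at least $F_{k+1}$. A fixed change of norm does not affect $L(E)$. Therefore $F_{k+1}L(E)\le|q|=V/(2\sin a)$.
\end{proof}

\subsection{Separation of the Gaps}\label{ss.sep}

\begin{Prop}\label{p.sep}
Let $U$ be a gap of length $\ell$, and let $U'$ be another component of $\R\setminus\Sigma$, possibly unbounded, with $|U'|\ge\ell$. Then $D=\dist(U,U')$ satisfies
$$
\frac D\ell\ge\frac1{64V}-\frac54 .
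$$
\end{Prop}

\begin{proof}
In each of $U$ and $U'$, take the point at distance $\ell/2$ from the endpoint that faces the other component. Name these two points $E$ and $E'$ so that $L(E)\le L(E')$. Both are at distance $\ell/2$ from $\Sigma$, and $y:=|E-E'|=D+\ell$. Let $J$ be the closed interval between them, and let $k\ge0$ be the least index with $F_{k+1}L(E)\ge2V$. By Lemma~\ref{l.upper},
\begin{equation}\label{e.ends}
x_j(E)^2\ge\tfrac{15}{16}\quad\text{and}\quad x_j(E')^2\ge\tfrac{15}{16}\qquad\text{for all }j\ge k.
\end{equation}

We claim that $x_k$ or $x_{k+1}$ has a zero in $J$. Suppose that $j\ge k$ and that neither $x_j$ nor $x_{j+1}$ has one. By the concavity of $\log|x_j|$ and $\log|x_{j+1}|$, the bounds \eqref{e.ends} for these two polynomials hold on all of $J$. Hence $x_j^2+x_{j+1}^2>1+V^2/4$ on $J$, and \eqref{e.inv} shows that $x_{j+2}$ has no zero in $J$. If the claim were false, then by induction no $x_j$ with $j\ge k$ would vanish in $J$. Concavity would give
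$$
\min_J|x_j|=\min\{|x_j(E)|,|x_j(E')|\}\to\infty .
$$
This contradicts Theorem~\ref{t.suto}, because $J$ meets $\Sigma$.

If $k=0$, the claim says that $J$ contains $0$ or $V$, while \eqref{e.ends} gives $|E|,|E'|>1.9$. Then $y>3.8$. Since $\ell\le V$, we get $D/\ell\ge1/V$, and we are done.

Now let $k\ge1$. By minimality, $F_{k+1}L(E)\le2F_kL(E)<4V$. Choose $j\in\{k,k+1\}$ such that $x_j$ has a zero in $J$. In passing from $E$ to $E+iy$, the distance to this zero grows by a factor of at least $\sqrt2$, and the distances to the other zeros also grow. So $|x_j(E+iy)|^2\ge15/8$, and \eqref{e.bw} yields
\begin{equation}\label{e.low}
F_{k+1}L(E+iy)\ge\log\frac{\sqrt{15/8}}{1+V/2}\ge\frac14 .
\end{equation}

On the other hand, $w\mapsto E+\ell w/(1+w^2)$ maps the unit disc into $\C\setminus\Sigma$, since its image is $\C\setminus\{t\in\R:|t-E|\ge\ell/2\}$. It sends $is$ to $E+iy$, where $0<s<1$ and $s/(1-s^2)=y/\ell$. By Harnack's inequality,
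$$
L(E+iy)\le\frac{1+s}{1-s}\,L(E)\le\Big(1+\frac{4y}\ell\Big)L(E)=\Big(5+\frac{4D}\ell\Big)L(E).
$$
Together with \eqref{e.low}, this gives $\frac14\le4V(5+4D/\ell)$, which is the assertion.
\end{proof}

\subsection{Gap Opening at a Resonance}\label{ss.res}

Fix a band of $x_k$ with $k\ge1$. Call the subinterval on which $\pi/6\le a\le5\pi/6$ its \emph{core}. On the core we have $|q|\le V$. Since $|p|\ge1$, we can choose $\beta=\arg p$ continuously there. Put
$$
\Psi=\beta+\alpha a .
$$
Up to a small error, this is the mean angle of rotation per block in \eqref{e.blocks}. We show that $\Psi$ must cross $\pi\Z$, and that a gap opens where it does.

\begin{Lm}\label{l.cross}
The image of the core under $\Psi$ is an interval of length at least $\pi+V$.
\end{Lm}

\begin{proof}
Each $M_j(E)$ acts on the circle of directions in $\R^2$. Lift these circle maps continuously in $E$, and consider their translation numbers, measured in radians. For $v\ne0$, the vector $T(b,E)v$ turns weakly clockwise as $E$ increases. The same is then true of $M_j(E)v$, so all the translation numbers are nonincreasing in $E$. Passing to the coordinates of Lemma~\ref{l.coord} changes them only by a common sign and by additive constants.

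In these coordinates, the translation number of $M_k$ is $a$. Hence that of $M_{k-1}$ is a nondecreasing function of $a$. Now
$$
M_{k-1}\zeta=M_{k+1}M_k^{-1}\zeta=pe^{-ia}\zeta+qe^{ia}\bar\zeta .
$$
This map turns every direction by an angle within $\arcsin(|q|/|p|)=\arctan|q|\le V$ of $\beta-a$. So, for a suitable lift, its translation number is within $V$ of $\beta-a$. As $a$ goes from $\pi/6$ to $5\pi/6$, the function $\Psi=(\beta-a)+(1+\alpha)a$ therefore increases by at least
$$
(1+\alpha)\frac{2\pi}3-2V>3.38-2V>\pi+V.\qedhere
$$
\end{proof}

\begin{Lm}\label{l.resonance}
There are absolute constants $c_0\in(0,1)$ and $V_0\in(0,1/20]$ with the following property. If $V\le V_0$, $E$ lies in the core, and $\dist(\Psi(E),\pi\Z)\le c_0V$, then $E\notin\Sigma$.
\end{Lm}

\begin{proof}
The $j$-th block in \eqref{e.blocks} acts by $\zeta_{j+1}=e^{iau_j}(p\zeta_j+q\bar\zeta_j)$. Choose $\varphi\in\R$ with $qe^{i(2\varphi-\beta)}=|q|$, and put $\xi_j=e^{i(at_j+\varphi)}\zeta_j$. By \eqref{e.u}, the recursion becomes
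$$
\xi_{j+1}=e^{i\Psi}\big(|p|\,\xi_j+|q|\,e^{2iat_j}\,\bar\xi_j\big).
$$
In particular, $e^{-V}|\xi_j|\le|\xi_{j+1}|\le e^V|\xi_j|$. We square the recursion and use $|e^{2i\Psi}-1|\le2c_0V$ and $|p|=1+O(V^2)$. This gives
\begin{equation}\label{e.step}
\re(\xi_{j+1}^2)-\re(\xi_j^2)=\big(2|q|\cos(2at_j)+O(c_0V+V^2)\big)|\xi_j|^2 .
\end{equation}

By the equidistribution of irrational rotations,
$$
\frac1m\sum_{j=n}^{n+m-1}\cos(2at_j)\longrightarrow\int_{-1/2}^{1/2}\cos(2at)\,dt=\frac{\sin a}a\qquad(m\to\infty).
$$
The convergence is uniform in $n$. By equicontinuity, it is also uniform in $a\in[\pi/6,5\pi/6]$. Fix an absolute constant $m$ for which all these averages are at least $\sin a/(2a)$.

Suppose that $mV\le1$. Then $|\xi_j|^2=(1+O(mV))|\xi_n|^2$ for $n\le j<n+m$. Summing \eqref{e.step} over these $j$ and using $2|q|\sin a=V$, we find
$$
\re(\xi_{n+m}^2)-\re(\xi_n^2)\ge m\Big(\frac V{2a}-Cc_0V-CmV^2\Big)|\xi_n|^2\ge\frac{mV}{12}\,|\xi_n|^2 .
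$$
The last inequality holds once $c_0$ and $V_0$ are small enough, because $2a<6$. Starting from $\xi_1=1$, we obtain
$$
|\zeta_{1+rm}|^2\ge\re(\xi_{1+rm}^2)\ge(1+mV/12)^r\qquad\text{for all }r\ge0.
$$
The blocks have length at most $F_{k+2}$, so $L(E)>0$. Hence $E\notin\Sigma$.
\end{proof}

\subsection{Porosity of the Spectrum}\label{ss.por}

It remains to choose the level $k$ that matches a given interval.

\begin{Lm}\label{l.scale}
Let $I$ be a compact interval of positive length in which every closed subinterval of length $|I|/9$ meets $\Sigma$. Then there is $k\ge3$ such that $I$ contains a band of $x_k$, and
$$
|x_j|\le C,\quad |x_j'|\le C/|I|\qquad\text{on $I$, for }j=k,k+1,k+2 .
$$
\end{Lm}

\begin{proof}
Let $R=\{z\in\C:\dist(z,I)\le|I|\}$. We first show that $|x_j|\le C$ on $R$ whenever $x_j$ has at most two zeros in $I$.

In that case $I$ contains an open interval of length $|I|/3$ on which $x_j$ has constant sign. Pick $E_0\in\Sigma$ in its closed middle third, and set $f(w)=x_j(E_0+|I|w)$. Then $|f(0)|\le2$ by Theorem~\ref{t.suto}. Since $x_j$ takes values in $[-1,1]$ only on the real axis, $f$ omits $0$ and one of $\pm1$ on the fixed domain
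$$
(\C\setminus\R)\cup(-\tfrac19,\tfrac19).
$$
By Montel's theorem, holomorphic functions with these two properties are uniformly bounded on compact subsets of the domain. Thus $|f|\le C$ on the segment $[-2,2]+i$. Since $|f(t+is)|$ is even in $s$ and increases with $|s|$, the same bound holds for $|t|\le2$, $|s|\le1$. This covers $R$.

The interval $I$ contains a point outside $\Sigma$, and at that point $|x_j|\to\infty$. Hence some $x_j$ has at least three zeros in $I$. Let $k$ be the least such index. Then $k\ge3$, because $\deg x_j=F_j$. Each band contains exactly one zero, so the band that contains the middle one of three zeros lies in $I$. By minimality, $x_{k-3},x_{k-2},x_{k-1}$ are bounded by $C$ on $R$. Three applications of \eqref{e.rec} bound $x_k,x_{k+1},x_{k+2}$ on $R$, and Cauchy's estimate bounds their derivatives on $I$.
\end{proof}

\begin{Prop}\label{p.por}
There is an absolute constant $c\in(0,1)$ such that, for $V\le V_0$, every compact interval $I$ of positive length contains an interval of length $cV|I|$ that is disjoint from $\Sigma$.
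\end{Prop}

\begin{proof}
Since $V<1/9$, we may assume that Lemma~\ref{l.scale} applies. Consider the core of the band that it provides. There $\sin a\ge1/2$ and $|p|\ge1$. Moreover, $a'=-x_k'/\sin a$ and $\beta'=\im(p'/p)$. The formula for $p$ in \eqref{e.pq} and the bounds of Lemma~\ref{l.scale} therefore give
$$
|\Psi'|\le C/|I|\qquad\text{on the core}.
$$
By Lemma~\ref{l.cross} and the intermediate value theorem, $\Psi$ maps some subinterval of the core onto an interval $[\pi n,\pi n+c_0V]$ with $n\in\Z$. This subinterval has length at least $c_0V|I|/C$, and by Lemma~\ref{l.resonance} it is disjoint from $\Sigma$.
\end{proof}

\subsection{Proofs of the Thickness and Dimension Estimates}\label{ss.proofs}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Present the gaps in order of nonincreasing length, and let $B$ be a bridge at an endpoint of a gap $U$. The other end of $B$ is an endpoint of an earlier gap or of an unbounded component of $\R\setminus\Sigma$. So Proposition~\ref{p.sep} gives
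$$
\frac{|B|}{|U|}\ge\frac1{64V}-\frac54\ge\frac1{128V}\qquad\text{for }V\le\frac1{160}.
$$
Every gap inside $B$ comes after $U$ and thus has length at most $|U|$. So Proposition~\ref{p.por}, applied to $B$, gives $cV|B|\le|U|$ for $V\le V_0$. This proves the two outer inequalities.

The middle inequality holds for every Cantor set $K$. Given presentations $\mathcal U$ and $\mathcal U'$, let $e$ be an endpoint of the first gap of $\mathcal U'$. Its bridge in $\mathcal U'$ reaches the end of the convex hull, so $\tau(K,\mathcal U,e)\le\tau(K,\mathcal U',e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dim}]
Every Cantor set of thickness $\tau>0$ has Hausdorff dimension at least $\log2/\log(2+1/\tau)$; see \cite[Section~4.2]{PT}. This quantity is at least $1-1/\tau$, so the lower bound follows from Theorem~\ref{t.main}.

For the upper bound, put $\varepsilon=cV\le1/20$ and $d=1-\varepsilon$. By Proposition~\ref{p.por}, we can remove from the convex hull of $\Sigma$ an open interval of relative length $\varepsilon$ that misses $\Sigma$. Repeat this in the two remaining intervals, and so on, stopping at any interval that is a single point. By concavity, the sum of the $d$-th powers of the lengths of two children is at most $2((1-\varepsilon)/2)^d$ times that of their parent, and
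$$
2\Big(\frac{1-\varepsilon}2\Big)^d\le e^{\varepsilon\log2-\varepsilon(1-\varepsilon)}<1 .
$$
Thus $\sum|I|^d<\infty$, where the sum runs over all intervals of the construction. Consequently, the number of those longer than $r$ is at most a constant times $r^{-d}$. For small $r$, their children of length at most $r$ cover $\Sigma$. Hence $\overline{\dim}_B\,\Sigma\le d$.
\end{proof}

\section{Consequences for the Square Fibonacci Hamiltonian}\label{s.sum}

Newhouse's Gap Lemma \cite{N} (see also \cite[Section~4.2]{PT}) states that two Cantor sets in $\R$ whose thicknesses have product greater than $1$ must intersect, unless one of them lies in a single component of the complement of the other.

\begin{proof}[Proof of Theorem~\ref{t.sum}]
By Theorem~\ref{t.main}, $\tau(\Sigma)\ge5/4$. Let $t\in[2\min\Sigma,2\max\Sigma]$. The convex hulls of $\Sigma$ and $t-\Sigma$ intersect and have the same length, so neither set lies in a component of the complement of the other. By the Gap Lemma the two sets meet, that is, $t\in\Sigma+\Sigma$.
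\end{proof}

\end{document}
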